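\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\PC}{\mathbb P}
\newcommand{\ks}{\mathcal S}
\newcommand{\ko}{\mathcal O}
\newcommand{\kj}{\mathcal J}
\newcommand{\kk}{\mathcal K}
\newcommand{\ka}{\mathcal A}
\newcommand{\ke}{\mathcal E}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{V^{irr}_{|D|}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Optimal Conditions for Smoothness]{Optimal Conditions for the Smoothness of Equisingular Families of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
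Keilen gave sufficient conditions of the type $\sum\gamma_\alpha(\ks_i)<\gamma\cdot(D-K)^2$ for the T-smoothness of equisingular families of curves on three classes of surfaces, with a constant $\gamma$ which is often small. We show that on every smooth projective surface, for $D=dL$ with $L$ ample and singularities from a fixed finite list, the condition
\[
\sum_{i=1}^r\gamma_1(\ks_i)<D^2-O(d)
\]
suffices. The sum may even be replaced by a smaller, non-additive invariant. We then compute $\gamma_1$ for all topological types with smooth branches and for all types $x^a+y^b$. For each of them except the node we prove that the condition is asymptotically optimal on every polarised surface. For these types this is a sharp form of the properness conjecture of Greuel, Lossen and Shustin. For $E_7$ the condition is not optimal.
\end{abstract}

\maketitle

\section{Introduction}

An equisingular family $\V(\ks_1,\ldots,\ks_r)$ of irreducible curves on a smooth projective surface $\Sigma$ is called T-smooth if it is smooth of the expected dimension. By a theorem of Severi this always holds for plane nodal curves. For other surfaces or other singularities one needs numerical conditions.

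Chiantini and Sernesi \cite{CS97} used Bogomolov instability to obtain the bound $4r<D.(D-2K)$ for $r$ nodes, when the canonical divisor $K$ is ample and $D$ is proportional to it. Flamini \cite{Fla01} weakened these assumptions. Greuel, Lossen and Shustin \cite{GLS97} allowed arbitrary singularities, but in their condition an ordinary $m$-fold point has a weight of order $m^4$. In the plane they later proved \cite{GLS00,GLS01} that
\begin{equation}\label{eq:gls}
\sum_{i=1}^r\gamma_1(\ks_i)\le(d+3)^2
\end{equation}
suffices for curves of degree $d\ge6$, and here the weight of an $m$-fold point is only $2m^2$. Keilen \cite{Kei05} carried this over to surfaces of Picard number one, products of curves and geometrically ruled surfaces, in the form
\begin{equation}\label{eq:keilen}
\sum_{i=1}^r\gamma_\alpha(\ks_i)<\gamma\cdot(D-K)^2 .
\end{equation}
His constant $\gamma$ is $\frac1{n-3}$ on a very general surface of degree $n\ge4$ in $\PC^3$, and it is at most $\frac14$ on products and on ruled surfaces. For surveys see \cite{GLS06,GS21}.

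A condition is \emph{asymptotically optimal} for a type $\ks$ if there are arbitrarily large families with $r$ points of type $\ks$ which are not T-smooth and for which the ratio of its two sides tends to $1$. If the ratio is only required to stay below an absolute constant, and empty families are admitted, the condition is \emph{asymptotically proper}. Greuel, Lossen and Shustin conjectured that \eqref{eq:gls} is asymptotically proper (see \cite{KL05}). They proved this for ordinary multiple points and, by means of series of obstructed plane curves, for semiquasihomogeneous singularities (see \cite{Shu97} and \cite[Section 3.1]{GLS06}). The invariant $\gamma_1$ was computed in \cite{KL05} for simple singularities and ordinary multiple points, and it was estimated there for the types $x^a+y^b$.

In this paper we remove both the restriction on the surface and the constant $\gamma$ from \eqref{eq:keilen}, at the cost of a term linear in the degree (Theorem \ref{thm:main}, Corollary \ref{cor:main}). This step refines the argument of \cite{Kei05} by the Hodge index theorem, which is used in a similar way in \cite{GLS97,Fla01}. Most of the work goes into showing that the result is best possible. We compute $\gamma_1$ for all singularities with smooth branches, with any number of branches and arbitrary contacts, and for all types $x^a+y^b$ (Theorem \ref{thm:values}). For these we construct obstructed families at the threshold on every polarised surface (Theorem \ref{thm:optimal}).

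Curves of the shape $P^a+QG^b$, which we use for the types $x^a+y^b$, are classical (cf.\ \cite{Shu97,GLS06}), and we claim no novelty for the plane series with $A_k$-singularities. Pulling plane curves back to other surfaces is an idea of Chiantini and Ciliberto, also used in \cite{Mar07}.

One would like the condition to be optimal for every type. This fails already for $E_7$ (Proposition \ref{prop:e7}). We do not settle whether it is asymptotically proper for all topological types.

The rest of this section fixes the notation. The results are stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}.

\subsection{General Assumptions and Notations}
$\Sigma$ is a smooth complex projective surface with canonical divisor $K$. A \emph{curve} is a non-zero effective divisor, and irreducible curves are reduced. We use the same letter for a curve and for a section defining it. Given a divisor $D$ we put $M=D-K$. We write $R=\C\{x,y\}$, $\m=(x,y)$ and $i(f,g)=\dim_\C R/(f,g)$.

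\subsection{Singularity Types}
Let $\ks$ be an analytical or a topological singularity type with representative $f\in R$. We write $I^*(f)$ for the Tjurina ideal $I^{ea}(f)=(f,f_x,f_y)$ in the first case and for the equisingularity ideal $I^{es}(f)$ of \cite{Wah74} in the second. Its colength is $\tau^*(\ks)$.

We call a pair $(n,e)$ \emph{admissible} for $\ks$ if there are a representative $f$, a complete intersection ideal $I$ with $I^*(f)\subseteq I\subseteq\m$, and some $g\in I$ such that
\[
n=\dim_\C R/I,\qquad e=\min\{n,\ i(f,g)-n\}.
\]
By \cite[Lemma 4.1]{Shu97} one always has $i(f,g)>n$, so $1\le e\le n\le\tau^*(\ks)$. In these terms the invariants of \cite{Kei05,KL05} are
\[
\gamma_\alpha(\ks)=\max\Big\{\frac{(n+\alpha e)^2}{e}\ \Big|\ (n,e)\text{ admissible}\Big\},\qquad 0\le\alpha\le1 .
\]
By \cite{KL05} we have
\begin{equation}\label{eq:ade}
\gamma_1(A_k)=(k+1)^2,\quad \gamma_1(D_k)=\max\big\{(k-1)^2,\tfrac{(k+2)^2}2\big\},\quad \gamma_1(E_k)=\tfrac{(k+2)^2}2 .
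\end{equation}

A pair $(N,E)$ is \emph{admissible} for $\ks_1,\ldots,\ks_r$ if it equals $\sum_{i\in J}(n_i,e_i)$, where $J$ is a non-empty set of indices and $(n_i,e_i)$ is admissible for $\ks_i$. We set
\[
\Gamma_\alpha(\ks_1,\ldots,\ks_r)=\max\Big\{\frac{(N+\alpha E)^2}{E}\ \Big|\ (N,E)\text{ admissible}\Big\}.
\]
The Cauchy inequality gives $\Gamma_\alpha(\ks_1,\ldots,\ks_r)\le\sum\gamma_\alpha(\ks_i)$. The pair $(k,1)$ is admissible for $A_k$, and $(N+E)^2/E$ increases with $N$ and decreases with $E\le N$. Hence
\begin{equation}\label{eq:double}
\Gamma_1(A_{k_1},\ldots,A_{k_r})=\max_J\ \frac1{|J|}\Big(\sum_{i\in J}(k_i+1)\Big)^2 .
\end{equation}

\subsection{Equisingular Families}
$\V(\ks_1,\ldots,\ks_r)$ is the scheme of irreducible curves in $|D|$ with exactly $r$ singular points, of types $\ks_1,\ldots,\ks_r$. For a member $C$, the ideals $I^*$ at its singular points define a zero-dimensional scheme $X^*(C)$. The tangent space at $C$ is $H^0(\kj_{X^*(C)}(D))/H^0(\ko_\Sigma)$. The family is \emph{T-smooth} at $C$ if it is smooth of dimension $\dim|D|-\deg X^*(C)$ there, and this holds if $H^1(\kj_{X^*(C)}(D))=0$. For these facts see \cite[Section 2]{GLS06}.

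\section{The Main Results}\label{sec:results}

Unless stated otherwise, $\ks_1,\ldots,\ks_r$ are arbitrary topological or analytical types.

\subsection{Arbitrary Polarised Surfaces}
For an ample divisor $L$ put
\[
h=\tfrac14\Big(\tfrac{(L.K)^2}{L^2}-K^2\Big).
\]
By the Hodge index theorem $h\ge0$, and $h=0$ if $K$ is numerically proportional to $L$.

\begin{theorem}\label{thm:main}
Let $L$ be ample, and let $D=dL$ with $d\ge3$ and $D-3K$ nef. Suppose that every admissible pair $(N,E)$ for $\ks_1,\ldots,\ks_r$ with $3N\ge d$ satisfies
\begin{equation}\label{eq:main}
(N+E)^2+(N+E)\cdot D.K<(E-h)\cdot D^2 .
\end{equation}
Then $\V(\ks_1,\ldots,\ks_r)$ is empty or T-smooth.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $D=dL$ be as above, $\tau=\max_i\tau^*(\ks_i)$ and $c=2\max\{L.K,0\}+3hL^2$. Then $\V(\ks_1,\ldots,\ks_r)$ is empty or T-smooth if
\[
\Gamma_1(\ks_1,\ldots,\ks_r)<D^2-c\tau d,
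\]
and in particular if $\sum\gamma_1(\ks_i)<D^2-c\tau d$.
\end{corollary}

Since $\gamma_1\le\gamma_\alpha/\alpha$ and $\gamma_1\le4\gamma_0$, the leading term is at least as good as in each of the three theorems of \cite{Kei05}. For example, let $\Sigma\subset\PC^3$ be any smooth surface of degree $n\ge5$. For $r$ ordinary $m$-fold points the condition reads $2m^2r<nd^2-O(d)$. For large $m$ this allows about $n-3$ times as many points as \cite{Kei05}, where the Picard number has to be one.

\subsection{Conditions without an Error Term}
The next statement remains useful when the singularities grow with the degree.

\begin{theorem}\label{thm:alpha}
Let $M=D-K$ be big and nef, and let $0<\alpha\le1$ satisfy
\begin{equation}\label{eq:alpha}
\alpha\cdot M^2\cdot\Delta.(\Delta+K)\le(M.\Delta)^2\quad\text{for all curves }\Delta .
\end{equation}
If $\Gamma_\alpha(\ks_1,\ldots,\ks_r)<\alpha M^2$, then $\V(\ks_1,\ldots,\ks_r)$ is empty or T-smooth.
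\end{theorem}

If the N\'eron--Severi group is generated by an ample $L$ and $K=\kappa L$, we may take $\alpha=1/\max\{1,1+\kappa\}$ and recover \cite[Theorem 2.1]{Kei05}.

\begin{corollary}\label{cor:alpha}
For ample $M$, Theorem \ref{thm:alpha} holds with the following constants.
\begin{enumerate}
\item[(a)] If $-K$ is nef, or $\Sigma$ is geometrically ruled over a curve of genus at most one, then $\alpha=1$.
\item[(b)] If $\Sigma$ is geometrically ruled over a curve of genus $g\ge2$, with fibre $F$ and a section $C_0$ of minimal self-intersection, then
\[
\alpha=\min\Big\{1,\frac{\mu^2}{(2g-2)M^2}\Big\},\qquad \mu=M.C_0-\tfrac12\max\{C_0^2,0\}\cdot M.F .
\]
\item[(c)] If $\Sigma=C_1\times C_2$ with genera $g_1,g_2\ge2$, and the fibres $C_1,C_2$ generate the N\'eron--Severi group, then $\alpha=\min_i\frac{(M.C_i)^2}{(2g_i-2)M^2}$.
\end{enumerate}
\end{corollary}

Example \ref{ex:ruled} shows that the terms involving the genera cannot be improved on products and on decomposable ruled surfaces. It also shows that \cite[Theorem 2.6]{Kei05}, as stated in the arXiv version, fails for $g\ge2$ and $C_0^2<0$. Part (b) corrects this.

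Part (a) improves \eqref{eq:gls} even for plane curves with $n$ nodes and $k$ cusps. By \eqref{eq:double} and convexity, the condition $4n+9k\le(d+3)^2$ is replaced by
\begin{equation}\label{eq:cusps}
4n+9k-\frac{nk}{n+k}<(d+3)^2 .
\end{equation}

\subsection{Optimality}
Consider a singularity with $m\ge3$ branches, all of them smooth. Let $\kk$ be the tree of its infinitely near points $p$ of multiplicity $m_p\ge2$, including the origin $o$. A \emph{chain} is a path in $\kk$ starting at $o$, and its \emph{weight} is the sum of the $m_p$ along it. Fix a chain of the largest weight $a$. Let $b$ be the largest weight of a chain which has only $o$ in common with it. Thus $a\ge b\ge m$.

\begin{theorem}\label{thm:values}
\begin{enumerate}
\item[(a)] Let $\ks$ be a topological type with $m\ge3$ branches, all smooth, and let $a,b$ be as above. Then
\[
\gamma_1(\ks)=\begin{cases}a^2,&\text{if all branches have the same tangent,}\\ \max\big\{a^2,\frac12(a+b)^2\big\},&\text{otherwise.}\end{cases}
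\]
\item[(b)] The topological type of $x^a+y^b$, $a\ge b\ge3$, has
$\gamma_1=\max\big\{a^2\lceil\frac{2b}a\rceil,\ b^2\lceil\frac{2a}b\rceil\big\}$.
\item[(c)] The analytical type of $x^a+y^b$, $a\ge b\ge3$, has $\gamma_1=(b-1)a^2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:optimal}
Let $L$ be an ample divisor on any smooth projective surface.
\begin{enumerate}
\item[(a)] Let $\ks$ be one of the types in Theorem \ref{thm:values}, or a simple singularity other than $A_1$ and $E_7$. For infinitely many $D=dL$ there is an $r$ such that $\V(r\ks)$ is non-empty and not T-smooth, while
\[
r\cdot\gamma_1(\ks)=D^2+O(d).
\]
\item[(b)] Let $k_1,\ldots,k_l\ge1$, not all equal to $1$. The same holds for $\V(rA_{k_1},\ldots,rA_{k_l})$, with $\frac rl\big(\sum(k_i+1)\big)^2=D^2+O(d)$.
\end{enumerate}
\end{theorem}

So Corollary \ref{cor:main} is asymptotically optimal for the types in (a), and the threshold does not depend on the surface. By (b), condition \eqref{eq:cusps} is asymptotically optimal for every ratio $n:k$ with $k>0$. The exclusion of $E_7$, for which $\gamma_1=\frac{81}2$, is necessary.

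\begin{proposition}\label{prop:e7}
Let $D=dL$ with $L$ ample and $d$ sufficiently large. If $40r\le D^2$, then $\V(rE_7)$ is empty or T-smooth.
\end{proposition}

\section{The Proofs}\label{sec:proofs}

\subsection{The Sufficient Conditions}
The following is \cite[Lemma 3.1]{Kei05} without the assumption that $D+K$ is nef.

\begin{lemma}\label{lem:key}
Let $M$ be big and nef, and suppose that $4N<M^2$ for all admissible pairs. Let $C\in\V(\ks_1,\ldots,\ks_r)$ with $H^1(\kj_{X^*(C)}(D))\ne0$. Then there are a curve $\Delta$ and an admissible pair $(N,E)$, formed with local equations $g$ of $\Delta$, such that
\begin{enumerate}
\item[(a)] $D.\Delta\ge N+E$,
\item[(b)] $N\ge\Delta.(M-\Delta)$, and hence $E\le\Delta.(\Delta+K)$,
\item[(c)] $(M-2\Delta).P>0$ for every nef divisor $P$ which is not numerically trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $X_0\subseteq X^*(C)$ minimal with $H^1(\kj_{X_0}(D))\ne0$, and put $N=\deg X_0$. By Kawamata--Viehweg vanishing $N>0$. By \cite[Proposition 3.9]{Laz97}, $X_0$ is a local complete intersection and is the zero scheme of a section of a rank two bundle with $c_1=M$ and $c_2=N$. As $(N,N)$ is admissible, $4N<M^2$, so the bundle is Bogomolov unstable. As in the proof of \cite[Lemma 3.1]{Kei05}, the destabilising line bundle maps non-trivially to $\kj_{X_0}(M)$, because $M$ is nef. This yields a curve $\Delta\supset X_0$ such that $N\ge\Delta.(M-\Delta)$, $(M-2\Delta)^2>0$, and $M-2\Delta$ is positive on ample divisors. The Hodge index theorem gives (c).

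The curve $C$ is irreducible and singular, so $(D+K).D\ge0$. Adding $M.D\ge0$ we get $C^2\ge0$, so $C$ is nef. If $C$ were a component of $\Delta$, then $(M-2\Delta).C\le-(D+K).D\le0$, contradicting (c). Thus $D.\Delta$ is a sum of local intersection numbers, and (a) follows.
\end{proof}

In the situation of the lemma put $\xi=M.\Delta/M^2$. Then $0\le\xi<\frac12$ by (c), and (b) and the Hodge index theorem give
\begin{equation}\label{eq:xi}
N\ge\xi(1-\xi)M^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For an admissible pair put $t_0=N+E+\frac12D.K$. Then \eqref{eq:main} says
\begin{equation}\label{eq:t0}
t_0^2/D^2<E+\tfrac14K^2 .
\end{equation}
Since $t_0^2/D^2\ge t_0-\frac14D^2$, this implies $4N<M^2$. The divisor $M-\frac23D$ is nef, so $M$ is ample and $M^2\ge\frac49d^2\ge\frac43d$. Hence $4N<M^2$ also holds if $3N<d$.

Suppose that the family is not T-smooth, and apply Lemma \ref{lem:key}. By \eqref{eq:xi} we have $N\ge\frac12M.\Delta\ge\frac d3$, so the pair from the lemma satisfies \eqref{eq:t0}. Put $t=D.(\Delta+\frac12K)$. By (a) and (c), $t_0\le t<\frac12D^2$. By (b) and the Hodge index theorem,
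\[
N+\tfrac12D.K-\tfrac14K^2\ \ge\ t-(\Delta+\tfrac12K)^2\ \ge\ t-\frac{t^2}{D^2}\ \ge\ t_0-\frac{t_0^2}{D^2}.
\]
This contradicts \eqref{eq:t0}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We have $N\le\tau E$. So $(N+E)/E\le2\tau$, and $1/E\le3\tau/d$ if $3N\ge d$. Now divide \eqref{eq:main} by $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alpha}]
Since $4\alpha N\le(N+\alpha E)^2/E$, all admissible pairs have $4N<M^2$. If the family is not T-smooth, Lemma \ref{lem:key} and \eqref{eq:alpha} give $\alpha E\le\xi^2M^2$. With \eqref{eq:xi} we get $\alpha E/N\le\xi/(1-\xi)$, that is $\xi\ge\xi_0:=\alpha E/(N+\alpha E)$. As $\xi<\frac12$, it follows that $N\ge\xi_0(1-\xi_0)M^2$. This says $(N+\alpha E)^2\ge\alpha EM^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alpha}]
Put $\Lambda=1/(\alpha M^2)$. We need $\Delta.(\Delta+K)\le\Lambda(M.\Delta)^2$, which holds by the Hodge index theorem if $K.\Delta\le0$.

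On a ruled surface let $B=C_0-\frac12C_0^2\cdot F$ and $k=2g-2$, and write $\Delta\equiv sB+tF$ and $M\equiv m_1B+m_2F$. Then $s\ge0$ is an integer, $K.\Delta=ks-2t$ and $\Delta.(\Delta+K)=2(s-1)t+ks$. If $t<0$, then $s\ge1$, $C_0^2<0$ and $M.\Delta\ge s\mu$ by \cite[V.2.20, V.2.21]{Har77}, and the bound $\Delta.(\Delta+K)\le ks$ suffices. This proves (a), and (b) for $t<0$. Let $t\ge0$ and $k>0$. We have $z:=\Lambda m_2^2\ge k$ and $2\Lambda m_1m_2\ge1$, so
\[
\Lambda(M.\Delta)^2-\Delta.(\Delta+K)\ge\frac{t^2}{4z}-(s-2)t+s^2z-ks .
\]
This is non-negative for $s\le1$, and it is at least $(4s-4)z-ks\ge0$ for $s\ge2$.

In (c) write $\Delta\equiv s_1C_1+s_2C_2$ with integers $s_i\ge0$, and put $k_i=2g_i-2\ge2$. Since $\Lambda(M.C_i)^2\ge k_i$, we get $\Lambda(M.\Delta)^2\ge k_1s_1^2+2s_1s_2+k_2s_2^2\ge\Delta.(\Delta+K)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:e7}]
An admissible pair for $f=y^3+x^3y$ has $n\le7$, and by \eqref{eq:ade} it has $n\le5$ if $e=1$. So $n\le5e$, and $n\le e+4$ unless $(n,e)=(7,2)$. In that case $g\in(f_x,f_y)$ and $i(f,g)=9$. For the weights $2,3$ of $x,y$, the germ $g$ then has order at most $6$. So its initial form is a multiple of $f_y=3y^2+x^3$, and $g$ is an ordinary cusp.

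Suppose that the family is not T-smooth. As $28r<M^2$, Lemma \ref{lem:key} applies. Let $B=\Delta_{red}$ have $r'$ ordinary cusps. Fix $c'$ such that $T_\Sigma(c'L)$ is globally generated. The derivative of the equation of $B$ along a general section of this bundle is a section of $\ko_B(B+c'L)$ with finitely many zeros, of order at least $3$ at each cusp. Thus $3r'\le B.(B+c'L)$.

Put $\zeta=D.\Delta/D^2$, so that $0<\zeta\le\frac12+O(1/d)$. Up to errors of size $O(L.\Delta)=O(\zeta d)$, the lemma and the Hodge index theorem give
\[
E\le\zeta^2D^2,\qquad 3r'\le\zeta^2D^2,\qquad N\ge\zeta(1-\zeta)D^2 .
\]
From $N\le5E$ we get $\zeta\ge\frac16-O(1/d)$. If $\zeta\le\frac14$, then
\[
4r\ge N-E-r'\ge(\zeta-\tfrac73\zeta^2)D^2-O(d)\ge\tfrac{11}{108}D^2-O(d).
\]
If $\zeta\ge\frac14$, then $7r\ge N\ge\frac3{16}D^2-O(d)$. Both contradict $40r\le D^2$ for large $d$.
\end{proof}

\subsection{Upper Bounds for $\gamma_1$}
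Let $I\supseteq I^*(f)$ be a complete intersection ideal of colength $n$, and let $w>n$ be a lower bound for $i(f,\cdot)$ on $I$. The function $(n+e)^2/e$ decreases for $e\le n$ and has its minimum at $e=n$. So all admissible pairs coming from $I$ satisfy
\begin{equation}\label{eq:red}
\frac{(n+e)^2}e\le\frac{w^2}{\eps},\qquad\text{where }\eps=w-n .
\end{equation}
Our method is to write $\eps$ as an intersection number. Suppose that $I=(g,g^*)$ and that $\tilde f\in I$ has $i(\tilde f,g)=w$. Writing $\tilde f\equiv ug^*$ modulo $g$, we get
\begin{equation}\label{eq:link}
\eps=i(u,g)\qquad\text{and}\qquad u\cdot I\subseteq(\tilde f,g).
\end{equation}
The inclusion forces $u$ to vanish to high order.

We begin with singularities having $m\ge3$ branches, all smooth. If $x=0$ is not a tangent, then up to a unit $f=\prod f_j$ with $f_j=y-y_j(x)$. Put $c_{ij}=\ord(y_i-y_j)$ and $k_j=\max_{i\ne j}c_{ij}$. The branch $f_j$ passes through $k_j$ points of $\kk$. We denote the last of them by $p(j)$, and we call the next point of $f_j$ its \emph{exit point}.

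For $\varphi\in R$ let $\varphi_p$ be the multiplicity of its strict transform at $p$. For $p\in\kk$ let $|p|$ be the number of points of the chain ending at $p$. Then $v_p(\varphi)=\sum_{p'\le p}\varphi_{p'}$ is the order of $\varphi$ along the exceptional curve of $p$, and $v_p(f)$ is the weight of that chain. The ideal
\[
\ka=\{\varphi\in R\mid v_p(\varphi)\ge v_p(f)\text{ for all }p\in\kk\}
\]
contains $\m^a$. We use two standard facts.

\smallskip
(S1) Blowing up $\kk$ is an embedded resolution of $f$, and transversality is an open condition. So the general element of a finite-dimensional subspace of $\ka$ containing $f$ has the type of $f$, and $\ka\subseteq I^{es}(f)$. Adding a germ $\varphi$ with $v_p(\varphi)>v_p(f)$ for all $p\in\kk$ changes neither the type nor $\kk$ and $\ka$.

(S2) $I^{es}(f)/I^{ea}(f)$ is the tangent space of the equisingular stratum, which is smooth \cite{Wah74}. A family is equisingular along the origin exactly if the branches move with constant $c_{ij}$. Hence $I^{es}(f)=I^{ea}(f)+\ke$, where
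\[
\ke=\Big\{\sum\nolimits_j\eta_j\,f/f_j\ \Big|\ \eta_j\in x\C\{x\},\ \ord(\eta_i-\eta_j)\ge c_{ij}\Big\}.
\]

\begin{lemma}\label{lem:smooth}
In Theorem \ref{thm:values} (a) the inequality ``$\le$'' holds.
\end{lemma}

\begin{proof}
Let $I\supseteq I^{es}(f)$ be a complete intersection of colength $n\ge1$, and let $g$ be a general linear combination of two generators. Then $I=(g,g^*)$, and $g$ minimises every $v_p$, $p\in\kk$, on $I$. In particular $v_p(g)\le v_p(f)$, and
\[
w:=\sum\nolimits_jv_{p(j)}(g)=\sum\nolimits_{p\in\kk}m_pg_p
\]
is a lower bound for $i(f,\cdot)$ on $I$.

If a smooth germ $\ell$ passes through the exit point of $f_j$, then $f/f_j$ is the only term of $f_y=\sum f/f_i$ of minimal order on $\ell$. Therefore
\begin{equation}\label{eq:exit}
i(f_y,\ell)=v_{p(j)}(f)-k_j .
\end{equation}
Suppose that $g$ is smooth. Then either \eqref{eq:exit} applies to $g$, or $n<i(f,g)=w\le a$. In both cases $n\le a-1$, and so $(n+e)^2/e\le a^2$. From now on let $g\in\m^2$.

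Put $\tilde f_j=f_j-\lambda x^{k_j}$ and $\tilde f=\prod\tilde f_j\in\ka\subseteq I$, with $\lambda\in\C$ small and general. The germ $\tilde f$ has the same tree $\kk$, and $g$ misses its exit points. So $i(\tilde f,g)=w$, and we obtain $u$ and $\eps$ as in \eqref{eq:link}. In Steps 1--3 exit points refer to $\tilde f$. For $p\in\kk$ put
\[
\delta(p)=v_p(g)-v_p(u)-|p| .
\]

\emph{Step 1. If $\delta(p)>0$, and $p'$ follows $p$ immediately on a branch of $\tilde f$, then $u_{p'}\ge1$.}

Suppose that $u_{p'}=0$. If $g_{p'}\ge1$, then $p'\in\kk$ and $\delta(p')\ge\delta(p)$, and we can move one point further. So we may assume $u_{p'}=g_{p'}=0$. Let $J$ be the set of branches through $p'$. Then $\psi=u/g$ has the same leading term $c\,x^{-|p|-\delta(p)}$, $c\ne0$, on all $\tilde f_j$ with $j\in J$.

For $\varphi\in I$, the function $\psi\varphi$ agrees on $\tilde f=0$ with an element of $R$, by \eqref{eq:link}. By Lagrange interpolation, the coefficient of $y^{m-1}$ in the remainder of this element modulo $\tilde f$ is
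\[
T(\varphi)=\sum_j\frac{\psi\varphi}{\tilde f_y}\Big|_{\tilde f_j=0}.
\]
So $T(\varphi)$ is holomorphic in $x$. Taking $\varphi=x^{k_j}\tilde f/\tilde f_j\in\ka$, we see that $\psi$ has a pole of order at most $k_j$ on $\tilde f_j$. If $p'$ is the exit point of $\tilde f_j$, then $|p|=k_j$, and we have a contradiction.

Now let $p'\in\kk$. We have $c_{ij}\le|p|$ for $i\in J$ and $j\notin J$, so $\varphi=x^{|p|}\sum_{i\in J}f/f_i$ lies in $\ke$. On $\tilde f_j=0$,
\[
\frac{\varphi}{\tilde f_y}=x^{|p|}\cdot\sum_{i\in J}\frac{f_j}{f_i}\cdot\prod_{l\ne j}\frac{f_l}{\tilde f_l}.
\]
Here $f_j=\lambda x^{k_j}$, each $f_i$ with $i\ne j$ has order $c_{ij}\le k_j$, and the product is a unit with value $1+O(\lambda)$ at $x=0$. For $j\notin J$ the expression has order at least $k_j$, so it contributes no pole to $T(\varphi)$. For $j\in J$ its leading term is $(1+O(\lambda))x^{|p|}$. Hence $T(\varphi)$ has a pole of order $\delta(p)$, a contradiction.

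\smallskip
Let $o'$ be the second point of the chosen chain of weight $a$. Put $s=g_o$, $s'=g_{o'}$, $\sigma=u_o$ and $\sigma'=u_{o'}$. If $\kk=\{o\}$, we put $s'=\sigma'=0$ and ignore $o'$. Noether's formula gives $\eps\ge s\sigma+s'\sigma'$. For $\varphi\in R$ set
\[
\|\varphi\|=a\varphi_{o'}+b(\varphi_o-\varphi_{o'}).
\]
Multiplicities do not increase along a branch of $\varphi$, so $\sum_{p\in\kk}m_p\varphi_p\le\|\varphi\|$. In particular $w\le\|g\|$. Put $\theta=\max\{a^2,2ab\}$. This is at most the value claimed in the theorem, since $a\ge2m=2b$ if there is only one tangent.

\smallskip
\emph{Step 2. If $\delta(o)>0$ or $\delta(o')>0$, then $w^2\le\theta\eps$.}

Let $p_0$ be the first of $o,o'$ with $\delta>0$. Follow each branch of $\tilde f$ through $p_0$ up to the first later point $p$ which is an exit point or has $\delta(p)\le0$. These stopping points are pairwise incomparable, and $u_p\ge1$ by Step 1. Put $q_p=a$ if $p\ge o'$, and $q_p=b$ otherwise. We claim that
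\begin{equation}\label{eq:stop}
\sum_{j:\,p\in\tilde f_j}v_{p(j)}(g)\le\sum_{j:\,p\in\tilde f_j}v_{p(j)}(u)+q_pu_p .
\end{equation}
At an exit point this follows from $v_{p(j)}(g)\le v_{p(j)}(f)\le q_p$. If $p\in\kk$, then $\delta$ drops at $p$, so $g_p\le u_p$. The left-hand side is then
\[
m_pv_p(g)+\sum_{p'\in\kk,\,p'>p}m_{p'}g_{p'}\le m_pv_p(u)+m_p|p|+u_p\big(q_p-v_p(f)\big),
\]
and $m_p|p|\le v_p(f)\le u_pv_p(f)$. This proves \eqref{eq:stop}.

We sum \eqref{eq:stop} over the stopping points. The $u_p$ with $p\ge o'$ add up to at most $\sigma'$, and the others to at most $\sigma-\sigma'$. If $p_0=o$, we get $w\le\sum_{\kk} m_pu_p+\|u\|\le2\|u\|$.

If $p_0=o'$, then $s\le\sigma+1$ and $s'\ge\sigma'+2$, so $0\le s-s'<\sigma-\sigma'$. Put $m'=m_{o'}$. The branches through $o'$ contribute at most $m'\sigma+(a-m)\sigma'+a\sigma'$ to $w$. The others contribute at most $(m-m')s+(b-m)(s-s')$. Hence again
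\[
w\le2a\sigma'+b(\sigma-\sigma')+(m-m')\le2\|u\| .
\]
In both cases $w^2\le2\|u\|\,\|g\|$. Expanding the product and using $2b^2\le2ab\le\theta$ and $a^2\le\theta$, we find $w^2\le\theta(s\sigma+s'\sigma')\le\theta\eps$.

\smallskip
\emph{Step 3. Otherwise $w^2\le\theta\eps$, unless $(s,s',\eps)=(2,1,2)$.}

Now $\sigma\ge s-1$ and $\sigma+\sigma'\ge s+s'-2$, so
\[
\eps\ge\sigma(s-s')+(\sigma+\sigma')s'\ge s(s-1)+s'(s'-1).
\]
Expanding as before gives $w^2\le\|g\|^2\le\frac\theta2(s^2+s'^2)$. As $s\ge2$, we have $\frac12(s^2+s'^2)\le\eps$ outside the stated case.

\smallskip
\emph{Step 4. The case $(s,s',\eps)=(2,1,2)$.}

Here $w^2/\eps\le\frac12(a+b)^2$. It remains to exclude this case when $f$ has only one tangent, and we do so by showing $n\le w-3$. The germ $g$ is an ordinary cusp tangent to $f$, or a node with one branch tangent to $f$. For the cusp, $w=3m$ and $n\le i(g,f_y)=3(m-1)$.

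For the node choose coordinates with $g=xy$ and $f\in(y,x^2)^m$. Then $w=w_1+m$, where $w_1$ is the weight of the longest chain on $y=0$. The series $f_y(0,y)$ has order $m-1$, and $f_x(0,y)$ has order at least $m$. If $y=0$ passes through the exit point of some $f_j$, then $k_j\ge2$, and \eqref{eq:exit} gives $n\le i(xy,f_y)\le w-3$. If not, $f_x(x,0)$ has order $w_1-1$. Then $y^m$ and $x^{w_1-1}$ lie in $I$, and $R/I$ is spanned by $1,x,\ldots,x^{w_1-2},y,\ldots,y^{m-2}$. Again $n\le w-3$.

The lemma now follows from \eqref{eq:red}.
\end{proof}

\begin{lemma}\label{lem:sqh}
In Theorem \ref{thm:values} (b) and (c) the inequality ``$\le$'' holds.
\end{lemma}

\begin{proof}
Let $t=a/b$, and let $v$ be the weighted order with $v(x)=1$ and $v(y)=t$. A subscript $0$ denotes initial forms. Recall that $i(\varphi,\varphi')\ge v(\varphi)v(\varphi')/t$, with equality if the initial forms are coprime.

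(b) In suitable coordinates any representative has $v(f)=a$, the form $f_0$ is reduced and contains $y^b$, and
\begin{equation}\label{eq:ies}
I^{es}(f)=I^{ea}(f)+\{\varphi\mid v(\varphi)\ge a\}
\end{equation}
(see \cite{KL05}). Write $I=(g,g^*)$ with $\omega=v(g)$ minimal on $I$. Then $\omega\le v(f_y)<a$. Take $w=b\omega$ and $\tilde f=x^a+\lambda y^b$ with $\lambda$ general, and let $u,\eps$ be as in \eqref{eq:link}. By \eqref{eq:red} we have to show
\[
\omega^2\le\Theta\eps,\qquad\text{where }\Theta=\max\{t^2\lceil2/t\rceil,\lceil2t\rceil\}.
\]
The initial ideal of $(\tilde f,g)$ is $(\tilde f,g_0)$. So by \eqref{eq:link} and \eqref{eq:ies}, $u_0$ annihilates all elements of degree at least $a$ in the graded Gorenstein algebra $\C[x,y]/(\tilde f,g_0)$. Its socle has degree $a+\omega-1-t$, and $u_0$ is non-zero in it if $v(u)<\omega$. By duality,
\begin{equation}\label{eq:vu}
v(u)>\omega-1-t .
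\end{equation}

If $v(u)>t$, then $v(u)\ge\lfloor t\rfloor+1$, and
\[
\frac{\omega^2}\eps\le\frac{t\omega}{v(u)}<t\Big(1+\frac{1+t}{\lfloor t\rfloor+1}\Big).
\]
This is at most $2t^2$ for $t<2$, and at most $t^2$ for $t\ge2$, as required.

If $v(u)\le t$, then $\omega<1+2t$. After a weighted homogeneous change of coordinates there are three cases. We use that $\eps\ge2l$ whenever $u\in(y,x^l)$ and $g\in(y,x^l)^2$.

\emph{Case 1: $g_0=x^s$.} Then $\omega=s\le\lceil2t\rceil$ and $n\le i(g,f_y)=s(b-1)$. So $\eps\ge s$, which suffices.

\emph{Case 2: $g_0$ contains $y^2$.} Then $\omega=2t$. By \eqref{eq:vu} we may take $l=1$, and $l=2$ if $t\ge2$. This suffices.

\emph{Case 3: $g_0=x^sy$ with $s<t+1$.} Then $\omega=s+t$, and $n$ is at most the colength of $(g_0,\partial_xf_0,\partial_yf_0)$. On $y=0$ the two derivatives are multiples of $x^{a-1}$ and $x^{a-t}$, not both zero. So $\eps\ge1$ if $s=0$, which suffices. If $s=1$ and $t\ge2$, the colength is at most $a+b-3$, so $\eps\ge3$, and $(1+t)^2\le3t^2$.

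In the remaining cases \eqref{eq:vu} allows $l=s$, and we need $(s+t)^2\le2s\Theta$. For $s=1$ and $t<2$ this is clear. For $s=2$ it follows from $\Theta\ge3$ if $t\le\frac75$, from $\Theta\ge2t^2$ if $\frac75<t<2$, and from $\Theta\ge t^2$ if $t\ge2$. For $s=3$ and $t\le\frac{12}5$ it follows from $\Theta\ge5$. In all other cases $s\ge3$ and $s\le\frac43t$, so $(s+t)^2\le6t^2\le2s\Theta$.

(c) Let $x^iy^j$ be the leading monomial of $g\in I$ for a local ordering refining $v$. Then $i(f,g)\ge bi+aj$. Since $x^{a-1},y^{b-1}\in I$, we have $n\le(b-1)i+(a-1)j$. Hence $i(f,g)-n\ge i+j\ge n/(a-1)$, and so $(n+e)^2/e\le na^2/(a-1)\le(b-1)a^2$.
\end{proof}

\subsection{Obstructed Families}
We detect obstructions by residues.

\begin{lemma}\label{lem:res}
Let $C=\{F=0\}$ be a member of an equisingular family, and let $\Delta$ be a curve not containing $C$. Let $U$ be a section of $\ko_\Delta(K+\Delta)$ such that $U\cdot\kj_{X^*(C)}\subseteq(F,\Delta)$ at all points of $C\cap\Delta$, and $U\notin(F,\Delta)$ at one of them. Then the family is not T-smooth at $C$.
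\end{lemma}

\begin{proof}
The sum of the local residues of $\varphi U$ with respect to $(F,\Delta)$ is a linear form in $\varphi\in H^0(\ko_{C\cap\Delta}(D))$. It vanishes on $\kj_{X^*(C)}$, and it is non-zero by local duality. By the residue theorem on $\Delta$ it vanishes on $H^0(\Sigma,D)$. So $X^*(C)$ imposes dependent conditions on $|D|$, and the tangent space at $C$ is too large.
\end{proof}

Call a smooth germ $\ell$ \emph{flat} for $f$ if $i(f,\ell)$ is finite and $f_x,f_y$ have order at least $i(f,\ell)-1$ on $\ell$.

\begin{lemma}\label{lem:flat}
Let $f$ have smooth branches.
\begin{enumerate}
\item[(a)] If $\ell=y-\beta(x)$ is flat for $f$, then all elements of $\ke$ have order at least $i(f,\ell)$ on $\ell$.
\item[(b)] Let $p\ne o$ be a maximal point of $\kk$, and let $x,y$ be any coordinates such that $y=0$ passes through $p$. Given $c\in\C$, the branches through $p$ can be changed, keeping the type and $\kk$, so that $i(f,y)=v_p(f)$ and $f_y/f=c/x$ on $y=0$.
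\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f_1$ be a branch of maximal contact with $\ell$. Then
\[
\sum\eta_jf/f_j=\eta_1f_y+\sum(\eta_j-\eta_1)f/f_j,
\]
where $\ord\eta_1\ge1$ and $\ord(\eta_j-\eta_1)\ge c_{1j}\ge\ord(\beta-y_j)$.

(b) Let $k=|p|\ge2$, and write $f=f'\cdot\prod_{j=1}^{m_p}(y-y_j)$, where $f'$ collects the branches missing $p$. On $y=0$ the function $f'_y/f'$ has a pole of order less than $k$. Put $y_j=jx^k$ for $2\le j\le m_p$, and define $y_1$ by $\sum_j1/y_j=(f'_y/f')(x,0)-c/x$. Then $y_1$ has order $k$ and a negative leading coefficient, so the type is unchanged.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:values} and \ref{thm:optimal}]
Let $\gamma$ be the value claimed for $\gamma_1(\ks)$ in Theorem \ref{thm:values}, or given by \eqref{eq:ade}. We construct obstructed families with $r\gamma=D^2+O(d)$. Corollary \ref{cor:main} then gives $\gamma_1(\ks)\ge\gamma$, and Lemmas \ref{lem:smooth} and \ref{lem:sqh} give equality.

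Fix a multiple $H$ of $L$ such that $H$ and $K+H$ are very ample, and let $\nu$ be a large integer. Each linear system below has a finite base locus and is not composed with a pencil. By Bertini's theorems its general member is irreducible, and smooth outside the base locus. In Steps 1--3 the curves $P$, $P_i$ and $G$ are general in their linear systems. We write $U_0$ for a general section of $K+H$.

\smallskip
\emph{Step 1. The types $x^a+y^b$.}
In the topological case we drop the assumption $a\ge b$ and arrange that $\gamma=sa^2$ with $s=\lceil2b/a\rceil$. Then $s\le b-1$, and $x^{a-2}y^{s-1}$ lies below the Newton diagram. So $I^{es}\subseteq(x^{a-1},y^s)$ by \eqref{eq:ies}. In the analytical case put $s=b-1$.

Take $P\in|s\nu H|$, $G\in|(\nu+1)H|$ and $D=as\nu H$. Consider the system of all $F=\lambda P^a+QG^b$, where $Q$ is a section of $D-bG$. This divisor is very ample because $as>b$. The base locus is $P\cap G$, and there the general member has singularities $x^a+y^b$. Lemma \ref{lem:res} applies with $\Delta=sG$ and with $U$ the product of $P$ and a general section of $K+sH$. We have $r=P.G$ and $r\gamma=(1+\frac1\nu)D^2$. This includes $E_6$, $E_8$ and the ordinary multiple points.

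\smallskip
\emph{Step 2. Double points.}
Take $P_1,\ldots,P_l\in|\nu H|$, $G\in|(l\nu+1)H|$ and $F=\lambda\prod P_i^{k_i+1}+QG^2$. Again $Q$ varies in a very ample system, because $\sum(k_i+1)>2l$. The general member has $r=\nu(l\nu+1)H^2$ points of type $A_{k_i}$ on each $P_i\cap G$. Lemma \ref{lem:res} applies with $\Delta=G$ and $U=U_0\prod P_i$. This proves Theorem \ref{thm:optimal} (b), and part (a) for $A_k$.

\smallskip
\emph{Step 3. Smooth branches with $\gamma=a^2$.}
Here $a>b$. By Lemma \ref{lem:flat} (b) there is a representative for which $y=0$ contains the chain of weight $a$, $i(f,y)=a$ and $f_y(x,0)=0$. By (S1) we may omit all its monomials in $\m^{a+1}+y\m^{a-1}$. So we may assume $f=x^a+y^2\varphi$, where $y^2\varphi$ is a polynomial of degree less than $a$. Note that $x^a,y^{a-1}\in\ka$.

Take $P\in|\nu H|$, $G\in|(\nu+1)H|$, a general $T\in|H|$, and $D=a\nu H$. Consider the system
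\[
F=\lambda_0\,T^{a\nu}f\Big(\frac P{T^\nu},\frac G{T^{\nu+1}}\Big)+\lambda_1P^a+QG^{a-1},\qquad Q\in H^0\big((\nu-a+1)H\big).
\]
Its base locus is $P\cap G$. At each base point $x=P/T^\nu$ and $y=G/T^{\nu+1}$ are coordinates. There the general member has type $\ks$ by (S1), and it is a non-zero multiple of $x^a$ modulo $y^2$. By (S2) and Lemma \ref{lem:flat} (a), its equisingularity ideal lies in $(x^{a-1},y)$. Lemma \ref{lem:res} applies with $\Delta=G$ and $U=U_0P$, and $ra^2=(1+\frac1\nu)D^2$.

For $D_k$ with $k\ge9$ the same system works, with $a=k-1$ and $f=x^a+xy^2$.

\smallskip
\emph{Step 4. Smooth branches with $\gamma=\frac12(a+b)^2$.}
There are at least two tangents, and by Step 1 we may assume $a>m$.

\emph{The local model.} Let $y=0$ contain the chain of weight $a$, and let $x=0$ contain a chain of weight $b$. We first arrange that $i(f,x)=b$, and that $f_x/f$ has polar part $a/y$ on $x=0$. If $b>m$, this is Lemma \ref{lem:flat} (b). If $b=m$, take the branches not tangent to $y=0$ to be $y+\lambda_jx$, with distinct $\lambda_j>0$ of sum $a$. By the same lemma we then arrange $i(f,y)=a$ and $f_y/f=b/x$ on $y=0$. This changes only branches tangent to $y=0$, and these do not contribute to the first polar part. Thus $f$ lies in the ideal
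\[
I_0=\C(x^a+bx^{a-1}y)+\C(y^b+axy^{b-1})+\m\cdot(x^a,y^b)+(x^2y^2).
\]

Let $F\in I_0$ be any germ of type $\ks$ in which $x^a$ and $y^b$ occur. Both axes are flat for $F$. On both axes, $(x+y)F_x/F$ takes the value $a$ at the origin, and $(x+y)F_y/F$ takes the value $b$. Form $\ke$ for $F$ in general coordinates. For $\varphi\in\ke$, the function $(x+y)\varphi/F$ takes the value $0$ on both axes, by Lemma \ref{lem:flat} (a). Holomorphic functions on the two axes which agree at the origin come from $R$. So (S2) gives
\begin{equation}\label{eq:node}
(x+y)\cdot I^{es}(F)\subseteq(F,xy).
\end{equation}

Let $f'=\prod(y-y_j)$ be the product of the $m'$ branches of $f$ tangent to $y=0$, so that $2\le m'<m\le b$. Comparing the $v_p$ shows $f'\m^{b-m'}\subseteq\ka$. We have $f'\equiv y^{m'}$ modulo $x^2$. Moreover $y=0$ is flat for $f'$, and $i(f',y)=a-m+m'$. Hence $f'-y^{m'}\in(x^2y^2)+\m^{a-m+m'}$. Put $\ka_k=\ka:(xy)^k$. Multiplying the last relation by $\m^{b-m'}$, respectively by $y^{b-m'-1}$, and using $\m^a\subseteq\ka$, we obtain
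\begin{align}
x^a,\ x^{a-1}y,\ y^b,\ xy^{b-1}&\in\ka+(x^2y^2),\label{eq:loc1}\\
x^{a-2k},\ y^{b-1}&\in\ka_k+(xy)\qquad\text{for }2\le k<\tfrac a2.\label{eq:loc2}
\end{align}

\emph{A plane system.} Take general linear forms $l_i$, indexed by the residues modulo $2\nu+1$, and a further one $l_\infty$. Put $G=\prod l_i$. For $j-i\in\{1,\ldots,\nu\}$ put $w_{ij}=a$ and $w_{ji}=b$, and use the coordinates $x=l_j/l_\infty$, $y=l_i/l_\infty$ at the node $l_i=l_j=0$. The forms
\[
\Phi_i=\prod_{j\ne i}l_j^{\,w_{ij}-1}(l_j+w_{ji}l_i)
\]
have degree $d_0=\nu(a+b)$. At that node $\Phi_i$ and $\Phi_j$ are unit multiples of $x^a+bx^{a-1}y$ and $y^b+axy^{b-1}$, and all other $\Phi_k$ lie in $(x^2y^2)$. Let $W$ be the space of those forms $\sum\lambda_i\Phi_i+QG^2$ of degree $d_0$ which lie in $\ka$ at every node.

Let $Z_k$ be the scheme defined by $\ka_k$ at every node, and put $d_k=d_0-k(2\nu+1)$. We claim that
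\begin{equation}\label{eq:van}
H^1\big(\PC^2,\kj_{Z_k}(d_k-a-1)\big)=0\qquad\text{for }k\ge2 .
\end{equation}
For $2k\ge a$ the scheme is empty. For $2k<a$ we use descending induction and the sequence
\[
0\to\kj_{Z_{k+1}}(d_{k+1}-a-1)\to\kj_{Z_k}(d_k-a-1)\to\kj_{Z_k\cap G/G}(d_k-a-1)\to0 .
\]
By \eqref{eq:loc2} the last sheaf contains, with finite colength, a direct sum of line bundles on the lines. Their degree is $d_k-a-1-\nu(a-2k+b-1)=\nu-k-a-1\ge0$. This proves \eqref{eq:van}.

By \eqref{eq:loc1} and \eqref{eq:van}, each $\Phi_i$ can be corrected by a multiple of $G^2$ to an element $\Phi_i'\in W$. On the line $l_i=0$ it vanishes only at the nodes. By \eqref{eq:van} and Castelnuovo--Mumford regularity, $\kj_{Z_2}(d_2-a)$ is globally generated. So the nodes are the only base points of $W$, and $W$ is not composed with a pencil. Moreover $H^0(\kj_{Z_2}(d_2))$ maps onto $\ka_2/\m^{a+1}\ka_2$ at any one node.

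At the node $l_i=l_j=0$, the relation $f\in I_0$ and \eqref{eq:loc1} give
\[
f\equiv\lambda\Phi_i'+\lambda'\Phi_j'+\varphi G^2\pmod{\m\ka}
\]
for some $\lambda,\lambda'\in\C$ and some germ $\varphi$, which must lie in $\ka_2$. Approximating $\varphi$, we find an element of $W$ congruent to $f$ modulo $\m\ka$. By (S1) the general $F\in W$ therefore has type $\ks$ at every node. It satisfies \eqref{eq:node} there, and it meets $G$ nowhere else.

\emph{The surface.} Let $\pi:\Sigma\to\PC^2$ be given by three general sections of $H$. It is finite, and \'etale over the nodes. The general member of $\pi^*W$ lies in $\V(r\ks)$, where $D=\nu(a+b)H$ and $r=\nu(2\nu+1)H^2$. At every node, $\sum_iG/l_i$ is a unit multiple of $x+y$ modulo $xy$. By \eqref{eq:node}, Lemma \ref{lem:res} applies with $\Delta=\pi^*G$ and $U=U_0\cdot\pi^*\sum_iG/l_i$. Finally $r\gamma=(1+\frac1{2\nu})D^2$.

The types $D_4$, $D_6$ and $D_8$ have smooth branches, so only $D_5$ and $D_7$ remain. For these take $a=k-1$ and $b=3$, and let $W$ consist of all forms $\sum\lambda_i\Phi_i+QG^2$. A germ in $I_0$ in which $x^a$ and $y^3$ occur is semiquasihomogeneous, with principal part a combination of $x^a$ and $xy^2$. So it has type $D_k$ and $I^{es}=I^{ea}$. Hence \eqref{eq:node} holds, and we conclude as before.
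\end{proof}

We end with two variants of Step 2.

\begin{example}
The term $(N+E)\cdot D.K$ in Theorem \ref{thm:main} is also sharp. Let $q\ge3$, and take $P\in|\nu H|$, $G\in|P-K|$, $F=\lambda P^q+QG^2$ and $U=P$. Then $\V(rA_{q-1})$ is not T-smooth for $D=qP$ and $r=P.(P-K)$. For the admissible pair $((q-1)r,r)$, the left-hand side of \eqref{eq:main} equals $E\cdot D^2$. So for $h=0$ equality holds in \eqref{eq:main}.
\end{example}

\begin{example}\label{ex:ruled}
Let $\pi:\Sigma\to C$ be a decomposable ruled surface, or a projection of a product of curves, where $C$ has genus $g\ge2$. There are disjoint sections $C_0$ and $C_\infty$ with $C_0^2\le0$. Let $P$ be the pull-back of a reduced canonical divisor of $C$, and put $D=qP+\nu C_\infty$. Once $q$ and $\nu$ exceed fixed bounds, $D-2C_0$ is very ample. The general curve $\lambda P^qC_\infty^\nu+QC_0^2$ is then irreducible, and its singularities are $2g-2$ points of type $A_{q-1}$. By Lemma \ref{lem:res}, with $\Delta=C_0$ and $U=P|_{C_0}$, its family is not T-smooth. For $q\to\infty$ we have
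\[
\sum\gamma_\alpha(A_{q-1})=(2g-2)(q-1+\alpha)^2\sim\frac{(M.C_0)^2}{2g-2},
\]
which matches Corollary \ref{cor:alpha} (b) and (c). If $C_0^2<0$, we may instead fix $q$ and let $\nu\to\infty$. Then the left-hand side of the condition in \cite[Theorem 2.6]{Kei05} stays bounded, while its right-hand side tends to infinity.
\end{example}

\begin{thebibliography}{GLS06}

\bibitem[ChS97]{CS97} L.~Chiantini and E.~Sernesi, \emph{Nodal curves on surfaces of general type}, Math.\ Ann. \textbf{307} (1997), 41--56.

\bibitem[Fla01]{Fla01} F.~Flamini, \emph{Some results of regularity for Severi varieties of projective surfaces}, Comm.\ Algebra \textbf{29} (2001), 2297--2311.

\bibitem[GLS97]{GLS97} G.-M.~Greuel, C.~Lossen, and E.~Shustin, \emph{New asymptotics in the geometry of equisingular families of curves}, Internat.\ Math.\ Res.\ Notices \textbf{13} (1997), 595--611.

\bibitem[GLS00]{GLS00} G.-M.~Greuel, C.~Lossen, and E.~Shustin, \emph{Castelnuovo function, zero-dimensional schemes, and singular plane curves}, J.\ Algebraic Geom. \textbf{9} (2000), 663--710.

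\bibitem[GLS01]{GLS01} G.-M.~Greuel, C.~Lossen, and E.~Shustin, \emph{The variety of plane curves with ordinary singularities is not irreducible}, Internat.\ Math.\ Res.\ Notices \textbf{11} (2001), 543--550.

\bibitem[GLS06]{GLS06} G.-M.~Greuel, C.~Lossen, and E.~Shustin, \emph{Equisingular families of projective curves}, Global Aspects of Complex Geometry, Springer, 2006; arXiv:math/0612310.

\bibitem[GrS21]{GS21} G.-M.~Greuel and E.~Shustin, \emph{Plane algebraic curves with prescribed singularities}, Handbook of Geometry and Topology of Singularities II, Springer, 2021; arXiv:2008.02640.

\bibitem[Har77]{Har77} R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem[Kei05]{Kei05} T.~Keilen, \emph{Smoothness of equisingular families of curves}, Trans.\ Amer.\ Math.\ Soc. \textbf{357} (2005), 2467--2481. Statements are cited from arXiv:math/0308247.

\bibitem[KeL05]{KL05} T.~Keilen and C.~Lossen, \emph{A new invariant for plane curve singularities}, Rend.\ Sem.\ Mat.\ Univ.\ Pol.\ Torino \textbf{63} (2005), 15--42.

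\bibitem[Laz97]{Laz97} R.~Lazarsfeld, \emph{Lectures on linear series}, Complex Algebraic Geometry, IAS/Park City Math.\ Series, no.~3, Amer.\ Math.\ Soc., 1997, pp.~161--219.

\bibitem[Mar07]{Mar07} T.~Markwig, \emph{Some obstructed equisingular families of curves on surfaces in $\PC^3$}, arXiv:0706.2441.

\bibitem[Shu97]{Shu97} E.~Shustin, \emph{Smoothness of equisingular families of plane algebraic curves}, Internat.\ Math.\ Res.\ Notices \textbf{2} (1997), 67--82.

\bibitem[Wah74]{Wah74} J.~M.~Wahl, \emph{Equisingular deformations of plane algebroid curves}, Trans.\ Amer.\ Math.\ Soc. \textbf{193} (1974), 143--170.

\end{thebibliography}

\end{document}
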